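\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,pra,floatfix]{revtex4-1}

\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\tr}{Tr}
\newcommand{\ran}{\rangle}
\newcommand{\lan}{\langle}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Squared negativity is a lower bound for geometric discord\\
exactly when the local dimensions are equal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the normalized geometric discord $\D$ and negativity $\N$ of every $m\otimes m$ state satisfy $\D\ge\N^2$. Girolami and Adesso [Phys. Rev. A {\bf 84}, 052110 (2011)] conjectured this inequality in all dimensions. Rana and Parashar [Phys. Rev. A {\bf 86}, 030302(R) (2012)] refuted it in $2\otimes n$, $n>2$, and left the $m\otimes m$ case open, expecting further counterexamples. We also show that it fails in every $m\otimes n$ with $n>m\ge2$, so the conjecture is now decided for all $m\le n$. For a qubit and a qudit we find its optimal replacement, $\N^2\le\lfloor 2n/3\rfloor\,\D$, for every $n$. In general we prove an explicit bound which implies $\N^2\le 2n\D/(2m-1)$. Its constant is optimal for infinitely many $n$ at each $m$, and is always within $1/2$ of the optimum. All proofs and examples are analytic.
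\end{abstract}

\maketitle

\section{\label{intro}Introduction}

A bipartite state can be disturbed by every local von Neumann measurement and yet be separable. Quantum discord \cite{OZ} captures this effect, and it is natural to ask how much discord a given amount of entanglement forces. For suitably paired measures, general quantum correlations always dominate entanglement \cite{PA}. Two of the most easily evaluated measures, the geometric discord (GD) $\D$ \cite{DVB} and the negativity $\N$ \cite{VW}, are not paired in this way. Indeed, attaching a mixed ancilla to the unmeasured party lowers GD \cite{Piani} and leaves the negativity unchanged. Any inequality between the two must therefore depend on the dimensions.

Girolami and Adesso \cite{GA} conjectured that
\begin{equation}\label{conj}
\D\ge\N^2
\end{equation}
for all bipartite states, and established it for two qubits and for pure, Werner and isotropic states. Rana and Parashar \cite{RP} showed that it fails in $2\otimes n$ for all $n>2$. They raised the case of $m\otimes m$ systems, where no general formula for GD is available, and anticipated counterexamples there as well. Later, Bag, Dey and Osaka \cite{BDO} gave analytic families of $2\otimes3$ counterexamples, together with the general estimate $-m/(m-1)\le\N^2-\D\le1$. Recent comparisons of the two measures in higher dimensions treat particular families of states \cite{JA}. To our knowledge, the $m\otimes m$ question has remained open for every $m\ge3$.

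In the positive direction, Debarba, Maciel and Vianna \cite{DMV} bounded GD from below by applying the Cauchy--Schwarz inequality to an entanglement witness. In its corrected form \cite{Comment,Reply}, their bound involves the number of negative eigenvalues of the partial transpose. This number is at most $(m-1)(n-1)$ \cite{RP,Rana}, and can be that large \cite{Johnston}. In the normalization used here, these results give $\N^2\le4(n-1)\D/m$. That is weaker than Eq.~\eqref{conj} by a factor approaching $4$ when $m=n$, and reads $\N^2\le2(n-1)\D$ when $m=2$.

In this work we study the best constant
\begin{equation}
C(m,n)=\sup\{\N(\rho)^2/\D(\rho):\ \D(\rho)>0\}
\end{equation}
over $m\otimes n$ states. We show that $C(m,m)=1$, that $C(m,n)>1$ for all $n>m$, and that $C(2,n)=\lfloor2n/3\rfloor$. We also determine $C(m,n)$ for infinitely many $n$ at every $m$. Our starting point is the witness argument of Ref.~\cite{DMV}. The new step is to subtract from the witness a carefully chosen positive operator with the same diagonal blocks before applying Cauchy--Schwarz. This works for each measurement separately, so GD never has to be evaluated.

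We follow the conventions of Refs.~\cite{GA,RP}. For an $m\otimes n$ state $\rho$, with $2\le m\le n$ throughout,
\begin{align}
\D(\rho)&=\frac{m}{m-1}\min_{\Pi}\|\rho-\Pi(\rho)\|^2,\label{defD}\\
\N(\rho)&=\frac{\|\rho^{\Gamma}\|_1-1}{m-1}.\label{defN}
\end{align}
Here $\Pi(X)=\sum_i(|i\ran\lan i|\otimes I)X(|i\ran\lan i|\otimes I)$, and the minimum is over orthonormal bases $\{|i\ran\}$ of $\mathbb{C}^m$. By Ref.~\cite{LF}, this agrees with the definition of GD as a distance to the classical-quantum states. The Hilbert--Schmidt, trace and operator norms are written $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$. The map $\Gamma$ is transposition of the first factor; the spectrum of $\rho^\Gamma$ does not depend on the basis used for it. Embedding the second system in a larger one changes neither $\D$ nor $\N$, so $C(m,n)$ is nondecreasing in $n$.

Our results depend on the division of $n$ by $2m-1$. We write
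\begin{equation}\label{qr}
\begin{gathered}
n=(2m-1)q+r,\qquad 0\le r\le 2m-2,\\
\tau=mq+\min(r,m),\qquad \kappa=mn-\tau .
\end{gathered}
\end{equation}
Then
\begin{equation}\label{kappa}
\frac{\kappa}{m(m-1)}=2q+\max\Big\{\frac rm,\frac{r-1}{m-1}\Big\}\le\frac{2n}{2m-1}.
\end{equation}

\section{\label{upper}All $m\otimes m$ states satisfy $\D\ge\N^2$}

This is a special case of the following bound.

\begin{theorem}\label{th1}
For every $m\otimes n$ state $\rho$ and every von Neumann measurement $\Pi$ on the first system,
\begin{equation}\label{main}
\big(\|\rho^\Gamma\|_1-1\big)^2\le\kappa\,\|\rho-\Pi(\rho)\|^2 .
\end{equation}
Hence $C(m,n)\le\kappa/[m(m-1)]$. In particular, $\D\ge\N^2$ for all $m\otimes m$ states.
\end{theorem}

The last assertion follows from Eq.~\eqref{main} because $n=m$ gives $q=0$, $r=m$ and $\kappa=m(m-1)$. Maximally entangled states have $\D=\N=1$, so $C(m,m)=1$.

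We first reduce Eq.~\eqref{main} to a matrix approximation problem. Fix $\Pi$, take $\Gamma$ in its basis, and regard operators as $m\times m$ arrays of $n\times n$ blocks. Choose a Hermitian unitary $R=(R_{ij})$ with $\|\rho^\Gamma\|_1=\tr(R\rho^\Gamma)$, and put
\begin{equation}
G=I-\Pi(R)\ge0,\qquad H=[R-\Pi(R)]^\Gamma .
\end{equation}
Then $\|\rho^\Gamma\|_1-1=\tr[(H-G)\rho]$. Call a Hermitian operator $L$ \emph{admissible} if $\Pi(L)=0$ and $L\le G$. For example, $L=0$ is admissible. Since $\rho\ge0$ and $\Pi(H-L)=0$, every admissible $L$ gives
\begin{align}
\|\rho^\Gamma\|_1-1&\le\tr[(H-L)\rho]\nonumber\\
&=\tr[(H-L)(\rho-\Pi(\rho))]\nonumber\\
&\le\|H-L\|\,\|\rho-\Pi(\rho)\|.\label{red}
\end{align}
It is thus enough to find an admissible $L$ with $\|H-L\|^2\le\kappa$.

Let $S_i=\|R_{ii}\|^2$ and $S=\sum_iS_i$, so that $\|H\|^2=mn-S$. Define the \emph{gain} of $L$ by
\begin{equation}
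\gamma(L)=\|H\|^2-\|H-L\|^2=2\tr(HL)-\|L\|^2 .
\end{equation}
Our task is to reach
\begin{equation}\label{goal}
\gamma(L)\ge\eta:=\tau-S .
\end{equation}

For each $i$, take an orthonormal eigenbasis $\{|v_{ia}\ran\}_{a=1}^n$ of $R_{ii}$, with eigenvalues $\lambda_{i1}\ge\dots\ge\lambda_{in}$ in $[-1,1]$. We write matrices in the basis $|i\ran|v_{ia}\ran$, with indices $\alpha=(i,a)$. Set
\begin{equation}
\begin{gathered}
g_\alpha=1-\max(\lambda_\alpha,0),\qquad e_\alpha=(1-g_\alpha)^2,\\
h_\alpha=1-e_\alpha=g_\alpha(2-g_\alpha).
\end{gathered}
\end{equation}
These numbers lie in $[0,1]$. Moreover $h_{i1}\le\dots\le h_{in}$, $\sum_ae_{ia}\le S_i$, and $G_0:=\operatorname{diag}(g_\alpha)\le G$. Consequently,
\begin{equation}\label{adm}
L=G_0^{1/2}KG_0^{1/2}
\end{equation}
is admissible whenever $K$ is Hermitian, $\Pi(K)=0$ and $\|K\|_\infty\le1$.

The weights $w_{\alpha\beta}=|H_{\alpha\beta}|^2$ are symmetric and vanish when $\alpha$ and $\beta$ have the same first index. For $i\ne j$, the $(i,j)$ block of $H$ is $R_{ji}$, which is a block of a unitary and hence a contraction. Unitarity also gives $\sum_j\|R_{ji}\|^2=n$. Therefore
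\begin{equation}\label{w}
\sum_aw_{(i,a)\beta}\le1,\qquad \sum_{a,\beta}w_{(i,a)\beta}=n-S_i .
\end{equation}
In particular, $\sum_\beta w_{\alpha\beta}\le m-1$ for every $\alpha$.

We use two choices of $L$. The first will serve when $\eta$ is large, and the second when it is small.

\begin{lemma}\label{l1}
There is an admissible $L$ with
\[
\gamma(L)\ge\frac{\|H\|^2}{m-1}-2\sum_\alpha e_\alpha .
\]
\end{lemma}

\textit{Proof}: The diagonal blocks of $H$ vanish and the others are contractions, so $\|H\|_\infty\le m-1$. Take $K=H/(m-1)$ in Eq.~\eqref{adm}, and put $z_{\alpha\beta}=\sqrt{g_\alpha g_\beta}$. Since $\min(g_\alpha,g_\beta)\le z_{\alpha\beta}\le1$, we have $(1-z_{\alpha\beta})^2\le e_\alpha+e_\beta$. Thus
\begin{align*}
(m-1)\gamma(L)&=\sum_{\alpha,\beta}w_{\alpha\beta}\Big(2z_{\alpha\beta}-\frac{z_{\alpha\beta}^2}{m-1}\Big)\\
&\ge\sum_{\alpha,\beta}w_{\alpha\beta}\big[1-(1-z_{\alpha\beta})^2\big]\\
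&\ge\|H\|^2-2(m-1)\sum_\alpha e_\alpha ,
\end{align*}
as claimed.\qed

\begin{lemma}\label{l2}
Let $\eta>0$ and $\ell_{\alpha\beta}=4g_\alpha g_\beta/(\eta+4g_\alpha g_\beta)$. If
$A:=\sum_{\alpha,\beta}w_{\alpha\beta}\ell_{\alpha\beta}\ge\eta$,
then some admissible $L$ has $\gamma(L)\ge\eta$.
\end{lemma}

\textit{Proof}: Define a Hermitian matrix $M$ by
\[
M_{\alpha\beta}=\frac{4\sqrt{g_\alpha g_\beta}}{\eta+4g_\alpha g_\beta}\,H_{\alpha\beta},
\]
and let $u=\|M\|$. Then
\[
\frac{\eta u^2}{4}=\sum_{\alpha,\beta}w_{\alpha\beta}\,\ell_{\alpha\beta}(1-\ell_{\alpha\beta})\le A .
\]
Put $c=1/\max(1,u)$. Since $\|cM\|_\infty\le cu\le1$, we may take $K=cM$ in Eq.~\eqref{adm}. This gives $L_{\alpha\beta}=c\,\ell_{\alpha\beta}H_{\alpha\beta}$ and
\[
\gamma(L)=(2c-c^2)A+c^2\eta u^2/4 .
\]
If $u\le1$, this is at least $A\ge\eta$. If $1<u\le2$, it is at least $3A/4+\eta/4\ge\eta$. If $u>2$, the bound $A\ge\eta u^2/4$ shows that it is at least $\eta u/2>\eta$.\qed

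To verify the hypothesis of Lemma~\ref{l2} we need a scalar inequality.

\begin{lemma}\label{l3}
Let $\eta>0$, $g,g'\in[0,1]$, $h=g(2-g)$ and $h'=g'(2-g')$. Suppose $p,p'\ge0$ satisfy $p+p'\le1$, $\eta p\le h$ and $\eta p'\le h'$. Then
\begin{equation}\label{scalar}
(ph'+p'h)(\eta+4gg')\le8gg' .
\end{equation}
\end{lemma}

\textit{Proof}: By symmetry, assume $h\ge h'$. Direct expansion gives
\begin{align*}
B&:=2hh'+2gg'(h+h')\\
&\phantom{:}=2gg'(4+gg'-g^2-g'^2)\le8gg' .
\end{align*}
If $p'\le1/2$, then $ph'+p'h\le h'+p'(h-h')\le(h+h')/2$. Also $\eta(ph'+p'h)\le2hh'$. So the left side of Eq.~\eqref{scalar} is at most $B$.

If $p'\ge1/2$, the left side is at most
\[
F(p')=[h'+p'(h-h')]\,(h'/p'+4gg').
\]
The function $F$ equals $h'^2/p'$ plus an affine function, so it is convex on $[1/2,1]$. At the endpoints, $F(1/2)=(h+h')(h'+2gg')\le B$ and $F(1)=hh'+4gg'h\le8gg'$.\qed

\textit{Proof of Theorem \ref{th1}}: We establish Eq.~\eqref{goal}. If $\eta\le0$, take $L=0$.

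Suppose $\eta\ge m-1$. By Eq.~\eqref{qr},
\begin{align*}
(2m-1)\tau-mn&=(2m-1)\min(r,m)-mr\\
&\le(m-1)\min(r,m)\le m(m-1).
\end{align*}
Lemma~\ref{l1} and $\sum_\alpha e_\alpha\le S$ therefore give
\begin{align*}
(m-1)\gamma(L)&\ge mn-(2m-1)S\\
&\ge(2m-1)\eta-m(m-1)\ge(m-1)\eta .
\end{align*}

It remains to treat $0<\eta<m-1$. For each $i$, Eq.~\eqref{w} yields
\[
\sum_{a,\beta}w_{(i,a)\beta}h_\beta\ge n-S_i-\sum_{j\ne i}S_j=n-S .
\]
Each value of $a$ contributes at most $m-1$ to the left side. Also $n-S=n-\tau+\eta\ge(m-1)q+\eta$. Hence, for $0\le k\le q$,
\begin{align}
\sum_{a>k}\sum_\beta w_{(i,a)\beta}h_\beta&\ge\eta+(m-1)(q-k)\nonumber\\
&\ge\eta\,(q+1-k).\label{tail}
\end{align}
Note that $q+1\le n$, and set $h_{i0}=0$. Multiplying Eq.~\eqref{tail} by $h_{i,k+1}-h_{ik}\ge0$ and summing over $k=0,\dots,q$, we obtain
\begin{equation}\label{abel}
\sum_{a,\beta}w_{(i,a)\beta}\min(h_{ia},h_{i,q+1})\,h_\beta\ge\eta\sum_{a=1}^{q+1}h_{ia}.
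\end{equation}
Now define
\[
\Theta=\sum_{i=1}^m\sum_{a=1}^{q+1}h_{ia},\qquad p_{ia}=\frac{\min(h_{ia},h_{i,q+1})}{\Theta}.
\]
We have $\Theta\ge m(q+1)-S\ge\eta>0$, and so $\eta p_\alpha\le h_\alpha$. If $\alpha$ and $\beta$ have first indices $i\ne j$, then
\[
p_\alpha+p_\beta\le(h_{i,q+1}+h_{j,q+1})/\Theta\le1 .
\]
Thus Lemma~\ref{l3} applies whenever $w_{\alpha\beta}\ne0$, and gives $\ell_{\alpha\beta}\ge(p_\alpha h_\beta+p_\beta h_\alpha)/2$. Using the symmetry of $w$, and then Eq.~\eqref{abel} summed over $i$, we find
\[
\sum_{\alpha,\beta}w_{\alpha\beta}\ell_{\alpha\beta}\ge\sum_{\alpha,\beta}w_{\alpha\beta}\,p_\alpha h_\beta\ge\eta .
\]
Lemma~\ref{l2} completes the proof.\qed

\section{\label{lower}Counterexamples in $m\otimes n$ for every $n>m$}

We next construct states that approach the bound of Theorem~\ref{th1}. They are small perturbations of classical states. In $2\otimes3$ they reduce to the family $\rho_1(a,b)$ of Bag, Dey and Osaka \cite{BDO}, whose formulas already imply $C(2,3)\ge2$.

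\begin{theorem}\label{th2}
Suppose that
\begin{equation}\label{hyp}
r=0\quad\text{or}\quad 2(r-1)(q+1)\ge m-1,
\end{equation}
which holds in particular whenever $r>m/2$. Then
\[
C(m,n)\ge\frac{2\lfloor\kappa/2\rfloor}{m(m-1)} .
\]
If in addition $\kappa$ is even, then $C(m,n)=\kappa/[m(m-1)]$.
\end{theorem}

\textit{Proof}: View the product basis $|i,c\ran$ as the cells of an array with $m$ rows and $n$ columns. Let $s=\min(r,m)$, and split the rows into a set $V$ of size $s$ and its complement $W$. Assign $q+1$ columns to each row in $V$ and $q$ columns to each row in $W$, no column being assigned twice. This uses $\tau$ columns and leaves $f=(m-1)q+r-s$ unassigned.

There are three kinds of cells. A cell $(i,c)$ is \emph{marked} if $c$ is assigned to $i$. A cell $(j,c)$ is an \emph{arc} $j\to i$ if $c$ is assigned to $i\ne j$. A cell $(i,b)$ is a \emph{stub} at $i$ if $b$ is unassigned. Exactly $\kappa$ cells are unmarked. A \emph{link} is a pair consisting of an arc entering some row $i$, and either an arc leaving $i$ or a stub at $i$. We claim that there are $k=\lfloor\kappa/2\rfloor$ disjoint links.

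If $W$ is nonempty, then $f=(m-1)q$, which is also the number of arcs entering each row of $W$. Link these arcs to the stubs at that row. For $r=0$ this proves the claim.

Otherwise Eq.~\eqref{hyp} forces $s\ge2$. Each $i\in V$ receives $f'=(m-s)(q+1)$ arcs from $W$. Link as many of them as possible to the $f$ stubs at $i$. At every $i\in V$ there remain $|f-f'|$ of these cells, either all stubs or all entering arcs. Moreover,
\begin{equation}\label{left}
|f-f'|\le(s-1)(q+1).
\end{equation}
Indeed, for $r\ge m$ we have $f'=0$ and $f\le(m-1)(q+1)$. For $r<m$ we have $f'-f=m-1-(r-1)(q+1)$, and Eq.~\eqref{left} follows from Eq.~\eqref{hyp}.

Identify $V$ with $\mathbb{Z}_s$. The arcs inside $V$ split into $(s-1)(q+1)$ layers $\{i\to i+t:i\in\mathbb{Z}_s\}$, with each $t=1,\dots,s-1$ occurring $q+1$ times. A layer has one arc entering and one arc leaving every $i\in V$. It can therefore be linked, in its entirety, to one leftover cell at each $i$. By Eq.~\eqref{left}, we can absorb all the leftover cells in this way, using the layers in an order that ends with one having $t=1$.

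If any layers remain unused, they include that last one. They then form a strongly connected directed multigraph with equal in- and out-degrees, which has an Euler circuit. Link the first arc of the circuit to the second, the third to the fourth, and so on. At most one cell is left over, and the claim follows.

Write a link as $\pi=((j,c),(i,b))$, where $c$ is assigned to $i\ne j$. For $0<\epsilon<1$ define
\begin{equation}\label{state}
\begin{gathered}
|\psi_\pi\ran=|i,c\ran+\epsilon|j,b\ran,\\
\rho_\epsilon=\frac{\sum_\pi|\psi_\pi\ran\lan\psi_\pi|}{k(1+\epsilon^2)}
=\frac{\chi_0+\epsilon X+\epsilon^2\chi_2}{k(1+\epsilon^2)},
\end{gathered}
\end{equation}
where the sum runs over the $k$ disjoint links. The operators $\chi_0$ and $\chi_2$ are positive semidefinite, diagonal and of trace $k$, and $\chi_0$ is supported on marked cells. For the measurement in the basis $\{|i\ran\}$ we have $\Pi(X)=0$. Furthermore,
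\[
X^\Gamma=\sum_\pi\big(|j,c\ran\lan i,b|+|i,b\ran\lan j,c|\big).
\]
As the links are disjoint, $\|X\|^2=2k$, and the vectors $(|j,c\ran-|i,b\ran)/\sqrt2$ are $k$ orthonormal eigenvectors of $X^\Gamma$ with eigenvalue $-1$. Let $P$ project onto their span. Then $P\chi_0=0$, and $\tr(P\chi_2)\le k/2$ because the diagonal entries of $P$ are at most $1/2$. Hence
\begin{align*}
\|\rho_\epsilon^\Gamma\|_1-1&\ge-2\tr(P\rho_\epsilon^\Gamma)\ge\frac{\epsilon(2-\epsilon)}{1+\epsilon^2},\\
\|\rho_\epsilon-\Pi(\rho_\epsilon)\|^2&=\frac{2\epsilon^2}{k(1+\epsilon^2)^2}.
\end{align*}
The state is entangled, so $\D(\rho_\epsilon)>0$. Since any one measurement bounds GD from above,
\begin{equation}\label{ratio}
\frac{\N(\rho_\epsilon)^2}{\D(\rho_\epsilon)}\ge\frac{2k}{m(m-1)}\Big(1-\frac\epsilon2\Big)^2 .
\end{equation}
Letting $\epsilon\to0$ proves the lower bound. For even $\kappa$ it meets the upper bound of Theorem~\ref{th1}.\qed

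\begin{corollary}\label{cor}
For $2\le m\le n$, the inequality $\D\ge\N^2$ holds for all $m\otimes n$ states if and only if $m=n$.
\end{corollary}

\textit{Proof}: Theorem~\ref{th1} covers $n=m$. For $n=m+1$, Eq.~\eqref{hyp} holds and $\kappa=m^2$. Thus $C(m,m+1)\ge(m^2-1)/[m(m-1)]>1$. Monotonicity in $n$ gives the remaining cases.\qed

Two families of exact values follow at once:
\begin{equation}\label{exact}
C\big(m,(2m-1)q\big)=2q\qquad(q\ge1),
\end{equation}
and $C(m,n)=(n-1)/(m-1)$ whenever $m\le n\le2m-1$ and $m(n-1)$ is even.

\section{\label{qubit}The best constant in $2\otimes n$ is $\lfloor2n/3\rfloor$}

For $m=2$ the preceding theorems leave one residue class of $n$ undecided. A third choice of $L$ settles it.

\begin{theorem}\label{th3}
Every $2\otimes n$ state satisfies $\N^2\le\lfloor2n/3\rfloor\,\D$, and this constant is optimal for every $n\ge2$.
\end{theorem}

\textit{Proof}: For $n=3q$ and $n=3q+2$, Theorem~\ref{th2} gives $C(2,n)=2q$ and $2q+1$, respectively. Let $n=3q+1$ with $q\ge1$. By monotonicity, $C(2,n)\ge2q$. By Eq.~\eqref{red}, it suffices to find an admissible $L$ with $\|H-L\|^2\le4q$.

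Take a polar decomposition $R_{21}=UT$, with $U$ unitary and $T\ge0$. This is the $(1,2)$ block of $H$. Put $R'=U^\dagger R_{22}U$. The equation $R^2=I$ reads
\[
R_{11}^2=R'^2=I-T^2,\qquad R_{11}T+TR'=0 .
\]
So $R_{11}$ and $R'$ commute with $T$ and preserve its range $\E$. On $\E$ they equal $\Xi$ and $-\Xi$ for a Hermitian $\Xi$ with $T^2=I-\Xi^2$. On $\E^\perp$ their eigenvalues are $\pm1$. With $k=\dim\E$ and $\delta=\tr\Xi^2$, we get
\[
\|H\|^2=2(k-\delta),\qquad \sum_\alpha e_\alpha\le\delta+2(n-k).
\]
Lemma~\ref{l1} provides an admissible $L$ with $\|H-L\|^2\le2\delta+4(n-k)$. The average of this bound and $\|H\|^2$ is $2n-k$, which is at most $4q$ if $k\ge2q+2$. In that case either this $L$ or $L=0$ suffices. The choice $L=0$ also suffices if $k\le2q$, or if $k=2q+1$ and $\delta\ge1$.

We are left with $k=2q+1$ and $\sigma:=\sqrt{1-\delta}>0$. Here $\|H\|^2=4q+2\sigma^2$, so we need $\gamma(L)\ge2\sigma^2$.

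The subspaces $\E$, $U\E$ and $U^\dagger\E$ each have codimension $q$ in $\mathbb{C}^{3q+1}$, so they share a unit vector $y$. Then $x=U^\dagger y$ and $z=Uy$ lie in $\E$, and $\lan x|y\ran=\lan y|z\ran$. Define
\[
t=\lan y|T|y\ran,\quad d=\frac{\lan z|\Xi|z\ran-\lan x|\Xi|x\ran}{2},\quad \ell=\frac{\sigma}{1+|d|}.
\]
Let $L$ have $(1,2)$ block $\ell|z\ran\lan y|$, $(2,1)$ block $\ell|y\ran\lan z|$, and zero diagonal blocks.

We first check that $L$ is admissible. Since $\delta<1$, the operators $I\pm\Xi$ are positive definite on $\E$. Conjugating $G-L$ by $I\oplus U$ and taking a Schur complement on $\E\oplus\E$, we see that $L\le G$ is equivalent to
\begin{equation}\label{schur}
\ell^2\,\lan z|(I-\Xi)^{-1}|z\ran\,\lan x|(I+\Xi)^{-1}|x\ran\le1 .
\end{equation}
Let $a$ and $b$ be the largest and smallest eigenvalues of $\Xi$. As $k\ge2$, we have $a^2+b^2\le\delta$, and so $(1-a^2)(1-b^2)\ge\sigma^2$. Bounding the convex functions $1/(1\mp\xi)$ by their chords on $[b,a]$ gives
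\begin{align*}
\lan z|(I-\Xi)^{-1}|z\ran&\le\frac{1-a-b+\lan z|\Xi|z\ran}{(1-a)(1-b)},\\
\lan x|(I+\Xi)^{-1}|x\ran&\le\frac{1+a+b-\lan x|\Xi|x\ran}{(1+a)(1+b)}.
\end{align*}
The two numerators are positive and have arithmetic mean $1+d$. The product of the right sides is therefore at most $(1+d)^2/\sigma^2$, which proves Eq.~\eqref{schur}.

Next we bound $t$ from below, working on $\E$. The operator $O=|z\ran\lan z|-|x\ran\lan x|$ satisfies $\|O\|^2\le2$ and $\lan y|O|y\ran=0$. Put $\xi_y=\lan y|\Xi|y\ran$ and $\mu=\lan y|\Xi^2|y\ran$. By Cauchy--Schwarz,
\[
4d^2=\big(\tr[(\Xi-\xi_y|y\ran\lan y|)\,O]\big)^2\le2(\delta-\xi_y^2).
\]
With $Q=I-|y\ran\lan y|$ we have $0\le\|Q\Xi Q\|^2=\delta-2\mu+\xi_y^2$, that is, $\delta-\xi_y^2\le2(\delta-\mu)$. Also $\sigma I\le T\le I$ on $\E$, so $T^2-\sigma^2I\le2(T-\sigma I)$ there. Hence
\[
d^2\le\delta-\mu=\lan y|T^2|y\ran-\sigma^2\le2(t-\sigma).
\]

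Finally, $\lan z|UT|y\ran=t$, $\sigma-\ell=\ell|d|$ and $\ell\le1$. It follows that
\begin{align*}
\tfrac12\gamma(L)=2\ell t-\ell^2&\ge\sigma^2-(\sigma-\ell)^2+\ell d^2\\
&=\sigma^2+\ell(1-\ell)d^2\ge\sigma^2 ,
\end{align*}
which is the required gain.\qed

\section{\label{conclusion}Discussion and conclusion}

We have decided the Girolami--Adesso conjecture for all $2\le m\le n$. It is true for arbitrary mixed states when $m=n$, contrary to the expectation in Ref.~\cite{RP}, and false as soon as the unmeasured system has one more level. For the $2\otimes n$ systems of Ref.~\cite{RP}, the supremum of $\N^2/\D$ is exactly $\lfloor2n/3\rfloor$, about a third of the constant $2(n-1)$ that follows from Refs.~\cite{DMV,Reply,RP}. Since $\N\le1$, the estimate $\N^2-\D\le1$ of Ref.~\cite{BDO} also improves, to $\N^2-\D\le1-m(m-1)/\kappa$. Thus GD, despite its sensitivity to ancillas \cite{Piani}, does control the negativity once the dimension of the unmeasured system is taken into account.

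Two questions remain open. (i) For $m\ge3$ we have not found $C(m,n)$ exactly for every $n$. If Eq.~\eqref{hyp} holds and $\kappa$ is odd, our upper and lower bounds differ by $1/[m(m-1)]$. The smallest such case is $4/3\le C(3,4)\le3/2$. If Eq.~\eqref{hyp} fails, then $1\le r\le m/2$ and $q\ge1$, and Eqs.~\eqref{kappa} and \eqref{exact} give $2q\le C(m,n)\le2q+r/m$. So the constant of Theorem~\ref{th1} is always within $1/2$ of the optimum, and $C(m,n)/n\to2/(2m-1)$ as $n\to\infty$. (ii) We have shown that the states \eqref{state} approach the extremal ratio as their negativity tends to zero. The least GD compatible with a prescribed nonzero negativity is a finer quantity, which we have not determined.

\begin{thebibliography}{40}
\bibitem{OZ} H. Ollivier and W. H. Zurek, Phys. Rev. Lett. {\bf 88}, 017901 (2001).
\bibitem{PA} M. Piani and G. Adesso, Phys. Rev. A {\bf 85}, 040301(R) (2012).
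\bibitem{DVB} B. Daki\'c, V. Vedral, and \v{C}. Brukner, Phys. Rev. Lett. {\bf 105}, 190502 (2010).
\bibitem{VW} G. Vidal and R. F. Werner, Phys. Rev. A {\bf 65}, 032314 (2002).
\bibitem{Piani} M. Piani, Phys. Rev. A {\bf 86}, 034101 (2012).
\bibitem{GA} D. Girolami and G. Adesso, Phys. Rev. A {\bf 84}, 052110 (2011); arXiv:1111.3643.
\bibitem{RP} S. Rana and P. Parashar, Phys. Rev. A {\bf 86}, 030302(R) (2012); arXiv:1207.5523.
\bibitem{BDO} P. Bag, S. Dey, and H. Osaka, \textit{Comparing geometric discord and negativity for bipartite states}, arXiv:1812.11156.
\bibitem{JA} R. Jain and S. Adhikari, \textit{Geometric discord of any arbitrary dimensional bipartite system and its application in quantum key distribution}, arXiv:2509.04927.
\bibitem{DMV} T. Debarba, T. O. Maciel, and R. O. Vianna, Phys. Rev. A {\bf 86}, 024302 (2012); arXiv:1207.1298.
\bibitem{Comment} S. Rana and P. Parashar, Phys. Rev. A {\bf 87}, 016301 (2013); arXiv:1301.1961.
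\bibitem{Reply} T. Debarba, T. O. Maciel, and R. O. Vianna, \textit{Reply to ``Comment on `Witnessed entanglement and the geometric measure of quantum discord'\,''}, arXiv:1304.3864.
\bibitem{Rana} S. Rana, Phys. Rev. A {\bf 87}, 054301 (2013); arXiv:1304.6775.
\bibitem{Johnston} N. Johnston, Phys. Rev. A {\bf 87}, 064302 (2013); arXiv:1305.0257.
\bibitem{LF} S. Luo and S. Fu, Phys. Rev. A {\bf 82}, 034302 (2010).
\end{thebibliography}

\end{document}
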